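# Chain reduction does not preserve the unrooted SPR distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Steel conjectured that shortening a common chain of two unrooted binary phylogenetic trees to three leaves preserves their subtree prune-and-regraft (SPR) distance. This statement is the main theorem of a 2016 paper of Whidden and Matsen. We show that it is false, so its proof can be neither simplified nor repaired. We construct two trees at distance 11 for which one chain reduction lowers the distance to at most 10. The argument is self-contained and uses no computation. We also give a short proof of a valid replacement: shortening a chain to $4k+2$ leaves preserves whether the distance is at most $k$.

## 1. Introduction

A *phylogenetic tree* is an unrooted tree with distinctly labelled leaves and with all other vertices of degree three. An *SPR move* deletes an edge $pq$, subdivides an edge in the component of $q$, joins the new vertex to $p$, and suppresses $q$. The distance $d_{\rm SPR}(T,T')$ is the least number of moves turning $T$ into $T'$.

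A *chain* is a sequence of leaves whose neighbours are distinct and form a path in that order. *Chain reduction* replaces a chain common to two trees by a chain of three leaves, preserving its direction in each tree.

**Previous work.** Allen and Steel [1] proved that chain reduction preserves the tree bisection and reconnection distance, and conjectured the same for $d_{\rm SPR}$. Bordewich and Semple [3] proved the rooted analogue. For unrooted SPR, Hickey, Dehne, Rau-Chaplin and Blouin [4] showed that a reduction lowers the distance by at most two. Bonet and St. John [2] refined their argument. They also showed that keeping $9k$ leaves of each chain suffices for deciding whether the distance is at most $k$, which gives a quadratic kernel.

Whidden and Matsen [5, Theorem 1] claimed the full conjecture and deduced a linear kernel. They quote this result in their later work [6]. I know of no other claimed proof and of no earlier counterexample.

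**What is new.** We disprove the conjecture, and with it Theorem 1 of [5].

**Theorem 1.** *There are phylogenetic trees $T,T'$ on 836 leaves with a common chain whose reduction gives trees $T_3,T_3'$ such that*
$$d_{\rm SPR}(T,T')=11,\qquad d_{\rm SPR}(T_3,T_3')\le 10 .$$

In both trees the chain has many leaves beyond each of its ends. The example therefore does not depend on conventions about pendant chains.

The idea is that a subtree $B$ leaves the chain, returns, and leaves again, in order to make other moves legal. On the way it can carry one chain leaf at no extra cost. This is enough to turn a three-leaf chain around, whereas the long chain needs one more move.

We borrow the word "socket", and the view of a move as relocating one end of an edge, from [5]. The use of chains that are long compared with the distance follows [2]. No result of either paper is used in the proofs.

## 2. The two trees

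Take ten *pieces*. The pieces $P,Q,D$ are stars with five, four and three edges respectively. The pieces $B,V,C,E,F,R,S$ are single edges. Each outer end of a piece is either a *plug* or a *socket*:

| piece | plugs | sockets |
|---|---|---|
| $P$ | $a,c,d,f$ | $P^0$ |
| $Q$ | $y$ | $Q^-,Q^+,Q^0$ |
| $D$ | $e$ | $D^-,D^+$ |
| $B$ | $b,x$ | none |
| $V$ | $v$ | $V^0$ |
| $X\in\{C,E,F,R,S\}$ | none | $X^-,X^+$ |

Each of the nine plugs has an old socket and a new socket:

| plug | $a$ | $b$ | $c$ | $d$ | $e$ | $f$ | $v$ | $y$ | $x$ |
|---|---|---|---|---|---|---|---|---|---|
| old | $R^-$ | $S^-$ | $D^-$ | $Q^-$ | $E^-$ | $F^-$ | $Q^0$ | $C^-$ | $C^+$ |
| new | $S^+$ | $D^+$ | $R^+$ | $E^+$ | $F^+$ | $Q^+$ | $C^-$ | $C^+$ | $P^0$ |

Gluing every plug to its old socket gives a tree $G$. Gluing every plug to its new socket gives a tree $G'$. Each has 19 edges and 20 vertices: one vertex for each of the 17 sockets, and the three star centres. The pieces are joined as follows.

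```
            R   V
            |   |
G:  E - D - P - Q - C - B - S
            |
            F

              R   S
               \ /
G': F - D - B - P - Q - C - V
                |
                E
```

Turn $G,G'$ into phylogenetic trees $T,T'$ by the following steps, making the same choices in both.

1. Subdivide each of the 19 edges 44 times, and attach a labelled leaf to each new vertex.
2. Resolve the centres of $P$ and $Q$ into vertices of degree three, in any fixed way.
3. Delete the unlabelled vertices of degree one, and suppress the vertices of degree two.

The 44 leaves on $C$, read from $C^-$ to $C^+$, form a common chain. It runs from $Q$ to $B$ in $T$, and from $V$ to $Q$ in $T'$. Replacing it by the chain $1,2,3$ gives $T_3,T_3'$.

## 3. The upper bounds

To *move a plug*, cut the edge passing through it and regraft the side containing the plug's own piece. Regrafting at a vacant socket means regrafting on the pendant edge of the leaf next to that socket. The move is legal when the target lies on the other side of the cut.

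Starting from $T_3$, make the ten moves below. The last column certifies legality by giving the current path from the plug's piece, through the cut, to the target.

| step | move | path |
|---|---|---|
| 1 | $x$, together with leaf 3, to the middle of $R$ | $B,C,Q,P,R$ |
| 2 | $a$ to $S^+$ | $P,R,B,S$ |
| 3 | $b$ to $D^+$ | $B,S,P,D$ |
| 4 | $c$ to $R^+$ | $P,D,B,R$ |
| 5 | $x$, together with leaf 3, to the edge between $Q$ and the pair $\{1,2\}$ | $B,R,P,Q$ |
| 6 | $d$ to $E^+$ | $P,Q,B,D,E$ |
| 7 | $e$ to $F^+$ | $D,E,P,F$ |
| 8 | $f$ to $Q^+$ | $P,F,D,B,Q$ |
| 9 | $x$ to $P^0$, leaving leaf 3 behind | $B,C,Q,P$ |
| 10 | $v$ to the pendant edge of leaf 1 | $V,Q,C$ |

In steps 1 and 5 the cut is made just beyond the neighbour of leaf 3, as seen from $B$.

Write $B$ also for everything hanging beyond it. In bracket notation, the subtree attached to $Q$ at $y$ changes as follows:
$$(1,(2,(3,B)))\xrightarrow{\,1\,}(1,2)\xrightarrow{\,5\,}((3,B),(1,2))\xrightarrow{\,9\,}(3,(1,2))\xrightarrow{10}(3,(2,(1,V))).$$
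So $y$ finishes next to leaf 3, and $v$ next to leaf 1. All other plugs are at their new sockets. The result is $T_3'$, and hence $d_{\rm SPR}(T_3,T_3')\le10$.

Starting from $T$, perform steps 1–9 without carrying any chain leaf, returning $x$ to $C^+$ in step 5. Then move $y$ to $C^+$ and $v$ to $C^-$. This gives $d_{\rm SPR}(T,T')\le11$.

## 4. The lower bound

Suppose for a contradiction that at most ten SPR moves turn $T$ into $T'$.

### 4.1. Passing to the 19-edge trees

Regard each edge of $G$ as having two named ends. A *transfer* moves a nonempty set of ends from one vertex to another vertex, so that the result is again a tree on the same 20 vertices.

**Lemma 2.** *At most ten transfers turn $G$ into $G'$, up to the names of the vertices.*

*Proof.* A *link* in a phylogenetic tree is a three-edge path between two leaves. A link survives an SPR move unless the move suppresses one of its vertices or subdivides one of its edges. Hence:

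> (∗) In a family of vertex-disjoint links, each move destroys at most two.

Number the leaves along each edge of $G$ from 1 to 44. The pairs $(2,3),(4,5),\dots,(42,43)$ give 21 disjoint links, so one of them survives all the moves. For each edge of $G$, choose such a link and mark its middle edge. The two leaves of the link distinguish the two ends of the marked edge throughout.

In every tree of the SPR sequence, contract all unmarked edges. The first tree becomes $G$ and the last becomes $G'$.

Each move cuts an unmarked edge and regrafts on an unmarked edge. It thus detaches part of one component of the unmarked forest and attaches that part to a component. After contraction, this is either a transfer or no change. ∎

Fix such a sequence of transfers. Name each vertex after its socket or star centre in $G$. Let $H$ be the multigraph on these 20 vertices with one edge for each transfer, directed from source to destination. Every end travels along a directed walk in $H$. When speaking of components and cycles of $H$ we ignore directions.

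A plug finishes at the same vertex as its new socket. So the vertices named after its old and new sockets lie in one component of $H$. Each of the following eleven *classes* therefore lies within a component:

- the six pairs consisting of the old and new sockets of one of $a,b,c,d,e,f$;
- the set $\{Q^0,C^-,C^+,P^0\}$, which is the class of $v$, $y$ and $x$;
- four singletons, namely $V^0$ and the three centres.

Since $H$ has 20 vertices and at most ten edges, there are only two possibilities.

**(I)** $H$ is a forest. Its components are the classes, except that one component may be the union of two classes.

**(II)** $H$ has a cycle. Then its components are exactly the classes. One has as many edges as vertices, and the others are trees.

**Lemma 3.** *In a component of $H$ that is a tree, only plugs are transferred.*

*Proof.* Call every socket an *anchor*, and also choose one end at each star centre as an anchor. Every vertex holds exactly one anchor at the start, and exactly one at the finish.

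Delete an edge of the tree component, and let $K$ be the side containing its source. The corresponding transfer is the only one into or out of $K$. The number of anchors in $K$ is the same at the start and at the finish, so this transfer moves no anchor. The choices at the centres were arbitrary, so it moves only plugs. ∎

In a tree component, then, each plug travels from its old socket to its new socket. The routes of $v,y,x$ concatenate. A directed walk in a tree cannot repeat a vertex. So each nonsingleton class in a tree component has a directed *class path*, which consists of the routes of its plugs and contains all its vertices.

If the class path contains no other vertices, each of these plugs is *direct*: it moves exactly once, from its old socket to its new one. In particular, this holds when the class is the whole tree component.

For plugs $g,h$, write $g<h$ if the first move of $g$ precedes the first move of $h$. A plug is *on* a piece if it shares a vertex with a socket or the centre of that piece. We now show that in both cases some intermediate graph fails to be a tree.

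### 4.2. Case (I)

By Lemma 3, only plugs move. Let $t$ be the first transfer taking $a$ off $R$. Some other plug must stay on $R$ during $t$, or $R$ would be cut off. This plug does not belong to $P$, since two plugs of $P$ on $R$ would form a cycle.

The sockets $R^-$ and $R^+$ lie in the classes of $a$ and $c$, which are plugs of $P$. So the class of the staying plug shares a component with one of these two classes, and all other classes are whole components. In particular, no plug ever reaches $V^0$. Hence $v$ is not the only staying plug, since otherwise $R\cup V$ would be cut off.

We may therefore choose a plug
$$\tau\in\{b,e,x,y\}$$
that stays at a socket $\rho\in\{R^-,R^+\}$ during $t$.

**Claim.** *All plugs other than $\tau$ are direct, and the only intermediate stop of $\tau$ is $\rho$.*

*Proof.* Let $\Pi$ be the class path of $\tau$, and let $\Pi'$ be the path of the class containing $\rho$. The two edges of $\Pi$ at $\rho$ are the arrival of $\tau$ before $t$ and its departure after $t$. The path $\Pi'$ has just one edge at $\rho$, and it is neither of these:

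- If $\rho=R^-$, it is the first move of $a$. This is $t$ itself, since $R^+$ lies in another component.
- If $\rho=R^+$, it is the final arrival of $c$. This comes after $t$, since $a$ and $c$ cannot be on $R$ together.

The intersection of two paths in a forest is connected, so $\Pi$ and $\Pi'$ meet only in $\rho$. Each contains its whole class, and their component consists of these two classes. Thus $\Pi'$ has no vertex outside its class, and $\Pi$ has only $\rho$ outside its class. ∎

In particular, $t$ is the only move of $a$, and $\tau<a$. The Claim forces the following order.

- $a<b$, or moving $b$ cuts off $S$.
- $d<e$, or moving $e$ cuts off $E$.
- $e<f$, or moving $f$ cuts off $F$.
- $a<c$, or moving $c$ creates a cycle through $P,R$.
- $c<d$, or moving $d$ creates a cycle through $P,D,E$, because $d<e$.

Thus $a<b$ and $a<c<d<e<f$. Since $\tau<a$, the plug $\tau$ is neither $b$ nor $e$.

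If $\tau=y$, then just before $t$ both $a$ and $y$ are on $R$, while $d$ is on $Q$. This gives a cycle through $P,R,Q$.

So $\tau=x$, and $x<d<f$. Consider the moment just after $d$ moves. The plug $x$ has left $C$ for good, $d$ has left $Q$, and $f$ has not yet reached $Q$. The plug $y$ is on $C$, and $v$ is on $Q$ or $C$. Hence $Q\cup C\cup V$ is cut off, a contradiction.

### 4.3. Case (II)

The centres are isolated in $H$, so the stars stay intact.

Suppose the classes of $a$ and $c$ are both tree components. Then $a<c$ cuts off $R$, while $c<a$ creates a cycle through $P,R$. So the component with a cycle is the class of a plug $g\in\{a,c\}$, and all other plugs are direct.

Let $o$ and $n$ be the old and new sockets of $g$. Exactly two transfers act on the three ends $g,o,n$ at the two vertices of this class. Neither vertex may become empty, so the only possibility has the three stages
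$$\{g,o\},\{n\}\quad\longrightarrow\quad\{g\},\{o,n\}\quad\longrightarrow\quad\{g,n\},\{o\}.$$
As before, $d<e$, or $E$ is cut off.

**Suppose $g=a$.** We have $c<d$, or moving $d$ creates a cycle through $P,D,E$. Next $b<c$, or moving $c$ cuts off $D\cup E$. So just after $b$ moves, each of the ends $S^-$ and $R^+$ is alone at its vertex. In the first, second or third stage respectively, $S$, $R\cup S$ or $R$ is then cut off.

**Suppose $g=c$.** We have $a<b$, or $S$ is cut off. The third stage cannot be reached before $a$ moves, since that would give a cycle through $P,R$. So until $a$ moves, $D$ is joined to $P$ either directly or through $R$. Hence $a<d$, since otherwise moving $d$ creates a cycle through $D$ and $E$. Just after $a$ moves, either $R$ is cut off (first stage) or $R\cup D\cup E$ is cut off (second stage).

Both cases are impossible. Therefore $d_{\rm SPR}(T,T')\ge11$, which completes the proof of Theorem 1. ∎

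## 5. Consequences, and what remains true

**The step that fails in [5].** In the notation of that paper, steps 1 and 5 of our sequence break the chain edge $e_2$, and no step breaks a pendant edge of the chain. This is the situation treated in Case 4 of its proof. There the moves are redirected to keep the chain whole, and the final tree is asserted to be unchanged. In our example, doing so leaves leaf 1 next to $Q$ instead of leaf 3. Section 4 shows that no other modification can work.

Further subtree or chain reductions only delete leaves, up to relabelling. Deleting leaves cannot increase the distance, because an SPR move induces at most one move on the restricted trees. So the kernelization in [5] does not preserve the distance either. An algorithm that applies the three-leaf rule is not exact in general.

The rule does become valid if the retained length depends on the distance. The following is the result of Bonet and St. John [2], with $4k+2$ in place of $9k$.

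**Proposition 4.** *Let $U,U'$ be phylogenetic trees with a common chain of more than $4k+2$ leaves. Let $W,W'$ be obtained by shortening it to $4k+2$ leaves. Then $d_{\rm SPR}(U,U')\le k$ if and only if $d_{\rm SPR}(W,W')\le k$.*

*Proof.* The forward implication holds because deleting leaves cannot increase the distance.

Conversely, take a sequence of at most $k$ moves from $W$ to $W'$. The shortened chain contains $2k+1$ disjoint links, so by (∗) one of them survives. In every tree of the sequence, insert the missing leaves along the middle edge of this link, always in the same order. Consecutive trees still differ by one SPR move. After relabelling the chain in order, the first and last trees are $U$ and $U'$. ∎

This paper does not decide whether some constant chain length greater than three is safe, or whether unrooted SPR distance has a linear kernel.
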